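\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\tp}{^\top}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Margin-Weighted Dikin Walks for Truncated Logconcave Measures:\\ Weighted Isoperimetry and Nearly Linear Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
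Consider a logconcave, log-smooth distribution with condition number $\kappa$, restricted to a polytope with $m$ constraints in $\R^n$. Jiang and Chen proved that the soft-threshold Dikin walk samples it in $\Ot((m+\kappa)n)$ steps from a warm start. We show that a reweighted Dikin walk needs only $\Ot(m+\kappa n)$ steps. For $m=O(\kappa n)$ this is the rate of unconstrained Random Walk Metropolis, whereas the known bounds for Dikin walks are at least quadratic once $m\geq n$. The walk keeps the Gaussian proposal, the zeroth-order access to the target and the cost per step. Its metric depends on $m$ fixed numbers, which a semidefinite program computes from draws of an $O(1)$-warm initial distribution. With the usual Metropolis filter the bound holds at constant accuracy and warmness. With an exact penalty in place of the indicator of the polytope, it is polylogarithmic in both. The main ingredient is a Poincar\'e inequality, with polylogarithmic constant, for an entropic barrier weighted by facet measures.
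\end{abstract}

\section{Introduction}

Posterior distributions in probit, tobit and order-restricted models are logconcave densities cut off by linear inequalities. A standard way to sample them passes through a Gaussian vector conditioned on an orthant; see \cite{JC24} for an account. Without the inequalities, Random Walk Metropolis samples a target in $\R^n$ with condition number $\kappa$ in $\Ot(\kappa n)$ steps, using function values only \cite{ALPW24}. With $m$ inequalities the natural substitute is the Dikin walk, whose Gaussian proposal narrows near the boundary.

Jiang and Chen \cite{JC24} proved that a regularized Dikin walk mixes in $\Ot((m+\kappa)n)$ steps with the logarithmic barrier, and in $\Ot(n^{2.5}+\kappa n)$ steps with Lewis weights. For linear potentials the exponent $2.5$ has since been lowered to $2$ \cite{CK26,Lu26}. On an orthant, all of these bounds exceed the unconstrained rate by a factor $n/\kappa$ or more. Each is the product of an inverse step size $n$ and an isoperimetric constant of order $m$ or $n$. In this paper we change the metric so that the isoperimetric loss becomes polylogarithmic. The constraints then have an additive cost $m$.

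\subsection{Problem Setup and Notations}

\paragraph{Target distribution.}
Let $n\ge2$ and $m\ge1$. Write $s_i(x)=a_i\tp x-b_i$ with $a_i\neq0$, and $K=\{x: s_i(x)>0\text{ for all }i\in[m]\}$. The polytope may be unbounded. The target $\Pi$ is a probability measure with density
\[
\pi(x)\propto\mathbf 1_K(x)e^{-f(x)},\qquad f\in C^2(\R^n),\qquad 0\preceq\nabla^2f\preceq\beta I,\qquad \beta>0 .
\]
Let $\bar x$ and $\Sigma$ be its mean and covariance, and put
\[
\bar s_i=s_i(\bar x),\qquad \kappa=\max\{1,\beta\|\Sigma\|_{\rm op}\}.
\]
If $\nabla^2f\succeq\alpha I$, then $\kappa\le\beta/\alpha$ by the Brascamp--Lieb inequality. Our results therefore cover both the strongly and the weakly logconcave settings of \cite{JC24}. For $v\in\R^m$ let
\[
Z(v)=\int_{\{s(x)\ge v\}}e^{-f(x)}\,dx ,
\]
where vector inequalities are entrywise. By Pr\'ekopa's theorem, $Z$ is logconcave.

\paragraph{Other notation.}
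An initial law $\mu_0$ is $M$-warm if $\mu_0\le M\Pi$, and $\mu_T$ is the law after $T$ steps. We write $\|v\|_B^2=v\tp Bv$. The letters $c,C$ denote positive universal constants, and $\Ot$ hides powers of $\log(mn\kappa M/\epsilon)$. We use the following standard facts (see \cite{LV07} for the one-dimensional estimates).

\begin{fact}\label{fact}
Let $\nu$ be logconcave, and let $\ell$ be affine with mean $\bar\ell$ and standard deviation $\varsigma>0$. The density of $\ell$ is at most $1/\varsigma$. If $\ell\ge0$ almost surely, then $\varsigma\le\bar\ell$ and $\nu(\ell\le\delta\bar\ell)\le C\delta$. Consequently, every probability measure $\nu'\le M\nu$ satisfies
\[
cM^{-2}\Sigma_\nu\preceq\Sigma_{\nu'}\preceq M\Sigma_\nu,\qquad cM^{-1}\bar\ell\le\E_{\nu'}\ell\le M\bar\ell\quad\text{for such }\ell\ge0 .
\]
\end{fact}

\subsection{Margin-Weighted Dikin Walks}

Fix $u\in(0,\infty)^m$. On the enlarged polytope $K_u=\{s>-u\}$ define
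\begin{equation}\label{eq:G}
G(x)=n\beta I+\sum_{i=1}^m\frac{a_ia_i\tp}{u_i\,(s_i(x)+u_i)},\qquad d_u(x)=\max_{i}\Big(-\frac{s_i(x)}{u_i}\Big)_+ .
\end{equation}
For $R\in(1,\infty)$, let $\Pi_R$ have density $\pi_R\propto\mathbf 1_{K_u}e^{-f-Rd_u}$. Let $\Pi_\infty=\Pi$. In either case $\Pi_R(\cdot\mid K)=\Pi$.

Let $p_x$ be the density of $\cN(x,r^2G(x)^{-1})$. The walk with parameters $(u,r,R)$ stays at $x$ with probability $1/2$. Otherwise it draws $y\sim p_x$ and moves there with probability
\[
\min\Big\{1,\frac{\pi_R(y)\,p_y(x)}{\pi_R(x)\,p_x(y)}\Big\},
\]
which is zero if $\pi_R(y)=0$. We call $R=\infty$ the \emph{hard filter}. It gives exactly Algorithm~1 of \cite{JC24}, with step size $r$, regularization $\lambda=\beta$ and local metric $H=G/n-\beta I$. We call $R<\infty$ the \emph{soft filter}. It gives the same algorithm on $K_u$ with potential $f+Rd_u$, and the final point is kept if it lies in $K$.

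\subsection{Main Contributions}

First, we prove that every target admits a vector $u$ for which the walk produces a sample in $\Ot(m+\kappa n)$ steps. For a Gaussian truncated on $O(n)$ constraints, an affine map makes $\kappa=1$, and the bound drops from $\Ot(n^2)$ to $\Ot(n)$. The soft filter achieves this with polylogarithmic dependence on $M/\epsilon$. For the hard filter the bound is $\Ot(mM^2/\epsilon^2+\kappa n)$.

Second, we prove a weighted Poincar\'e inequality for entropic barrier metrics. It replaces the mixed isoperimetric inequality of \cite{JC24}. Its constant is controlled by one operator norm, and we bound that norm for every polytope by weighting each constraint with the measure of its facet.

Third, we show that $u$ can be computed from $O(m+n)$ draws of an $O(1)$-warm initial distribution, with no other information about the target.

\subsection{Paper Organization}

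Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:main} states the theorems and the main lemmas. Section~\ref{sec:iso} proves the Poincar\'e inequality, Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:disc} lists what remains open. The appendices treat the acceptance rate, the facet inequality and the computation of $u$.

\section{Related Works}\label{sec:related}

\subsection{Uniform Sampling over Polytopes}

Kannan and Narayanan \cite{KN12} introduced the Dikin walk and proved the warm-start bound $\Ot(mn)$. Weighted barriers gave $\Ot(n^{2.5})$ \cite{CDWY18}, then $\Ot(n^{9/4})$ \cite{Koo26}, and recently $\Ot(n^2)$ \cite{CK26,Lu26}.

Gu, Shi, Tian and Yang \cite{GSTY26} sample the uniform distribution in $\Ot(m)$ iterations of a different algorithm, a proximal sampler with auxiliary dual variables. They need no warm start. Their count comes from removing the factor $n$ in the step size while keeping the Poincar\'e constant $m$ of the logarithmic barrier. We instead improve the Poincar\'e constant. For uniform targets our bound brings the Dikin walk to their iteration count, but not below it.

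\subsection{Non-Uniform Sampling over Polytopes}

The soft-threshold walk is due to Mangoubi and Vishnoi \cite{MV23}. Kook and Vempala \cite{KV24} handle potentials that come with their own barriers. The closest work is \cite{JC24}, whose problem and algorithmic template we adopt. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Walk & Potential $f$ & Steps\\ \hline
logarithmic \cite{KN12} & constant & $mn$\\
logarithmic, regularized \cite{JC24} & convex, smooth & $mn+\kappa n$\\
Lewis, regularized \cite{JC24} & convex, smooth & $n^{2.5}+\kappa n$\\
Lewis, Lee--Sidford \cite{CK26,Lu26} & linear & $n^2$\\
margin-weighted, hard filter (this paper) & convex, smooth & $mM^2/\epsilon^2+\kappa n$\\
margin-weighted, soft filter (this paper) & convex, smooth & $m+\kappa n$\\ \hline
\end{tabular}
\caption{Warm-start bounds for Dikin walks, up to logarithmic factors.}\label{tab}
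\end{table}

Several of our tools are borrowed. The tensor estimate in Appendix~\ref{app:facet} is from OpenAI's proof of the logarithmic Brunn--Minkowski conjecture \cite[Lemma~6.1]{OAI26}. Liu, Sun and Xiong \cite{LSX26} carried that argument over to centered bodies, and our Lemma~\ref{lem:facet} is a short consequence of the estimate in the centered setting. The metric $\sum_i a_ia_i\tp/s_i$ is Guillemin's \cite{Gui94}, and the divergence computed in Appendix~\ref{app:accept} is a weighted form of Abreu's scalar curvature formula \cite{Abr98}. As in \cite{CK26}, we control acceptance only on a set of high probability. As in \cite{GSTY26}, we conclude through a weak Poincar\'e inequality.

\section{Main Results}\label{sec:main}

\subsection{Margins}

We need $u$ to be small enough that moving every facet inward by $u_i$ keeps a constant fraction of the mass. We also need it to be large enough that $G$ does not slow down any direction too much.

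\begin{definition}\label{def:margin}
For $\Lambda\ge1$, a vector $u\in(0,\infty)^m$ is a \emph{$\Lambda$-margin} if
\[
\text{\rm(M1) } Z(u)\ge e^{-1}Z(0),\qquad
\text{\rm(M2) } \sum_{i=1}^m\frac{a_ia_i\tp}{u_i\bar s_i}\preceq\Lambda\Sigma^{-1},\qquad
\text{\rm(M3) } \bar s\le\Lambda u .
\]
\end{definition}

By logconcavity of $Z$, condition (M1) implies
\begin{equation}\label{eq:scale}
Z(\eta u)\ge e^{-\eta}Z(0)\quad(0\le\eta\le1),\qquad Z(-tu)\le e^tZ(0)\quad(t\ge0).
\end{equation}
In particular, $\eta u$ is a $(\Lambda/\eta)$-margin for $0<\eta\le1$.

\begin{theorem}\label{th:margin}
Every target $\Pi$ has a $C(m+n)$-margin.
\end{theorem}

\subsection{Sampling Truncated Logconcave Distributions}

\begin{theorem}\label{th:mix}
There are universal constants $C_0,c_0,C$ with the following property. Let $u$ be a $\Lambda$-margin, let $\mu_0$ be $M$-warm, and let $\epsilon\in(0,1/2)$. Set
\[
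L=C_0\log(mn\Lambda\kappa M/\epsilon),\qquad r^2=c_0L^{-7}.
\]
\begin{enumerate}
\item[(a)] \emph{Soft filter.} For the walk with parameters $(u,r,2L)$ and any $T\ge C(\Lambda+\kappa n)L^{11}$,
\[
\mu_T(K)\ge\tfrac12\qquad\text{and}\qquad\|\mu_T(\cdot\mid K)-\Pi\|_{TV}\le\epsilon .
\]
\item[(b)] \emph{Hard filter.} Let $\eta=\epsilon^2/(4M^2)$. For the walk with parameters $(\eta u,r,\infty)$ and any $T\ge C(\Lambda M^2/\epsilon^2+\kappa n)L^{11}$,
\[
\|\mu_T-\Pi\|_{TV}\le\epsilon .
\]
\end{enumerate}
\end{theorem}

In case (a) we restart from $\mu_0$ until a run ends in $K$, which takes at most two runs on average. The two theorems then give our main result.

\begin{corollary}
For every target $\Pi$ there is a margin-weighted Dikin walk that, from an $M$-warm start, returns a point within total variation $\epsilon$ of $\Pi$ in an expected $\Ot(m+\kappa n)$ steps. For constant $M$ and $\epsilon$, the same bound holds for the mixing time of Algorithm~1 of \cite{JC24} with a metric of the form \eqref{eq:G}.
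\end{corollary}

The metric has to change for such a bound to hold. Restrict $\cN(0,I_n)$ to $\{x_1>0\}$ and list this constraint $m$ times. The soft-threshold proposal has variance at most $r^2x_1^2/(mn)$ in the first coordinate. The test function $x_1$ then shows that its spectral gap is $O(r^2/(mn))$.

\subsection{Practical Matters}

\paragraph{Per-iteration complexity.}
A step evaluates $f$ once, and forms and factors one matrix $A\tp DA+n\beta I$, where $A$ has rows $a_i\tp$ and $D$ is diagonal and explicit. This takes $O(\max\{m,n\}n^{\omega-1})$ arithmetic operations, as for the soft-threshold walk.

\paragraph{Computing a margin.}
Draw $X_1,\dots,X_N$ independently from $\mu_0$. Let $\hat x,\hat\Sigma$ be their empirical mean and covariance, and let $\hat s_i=s_i(\hat x)$. Minimize $\lambda$ over $y\in\R_+^m$ subject to
\begin{equation}\label{eq:sdp}
\sum_{i}\frac{y_i}{\hat s_i}a_ia_i\tp\preceq\lambda\hat\Sigma^{-1},\qquad
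\max_i y_i\hat s_i\le\lambda,\qquad
\frac1N\sum_{j=1}^N\min\Big\{1,\min_iy_is_i(X_j)\Big\}\ge\frac12 .
\end{equation}
The last average is concave and piecewise linear in $y$, so this is a semidefinite program.

\begin{proposition}\label{prop:sdp}
Let $\mu_0$ be $M$-warm and $N\ge C(m+n)$. With probability at least $0.9$, every solution $y$ of \eqref{eq:sdp} whose value is within a factor $2$ of optimal gives a $CM^C(m+n)$-margin $u_i=1/(4y_i\log(4M))$.
\end{proposition}

The program is solved once, and its cost is not included in Theorem~\ref{th:mix}. When $M$ is large, one can first produce $N$ accurate samples with the walk of \cite{JC24} and apply the proposition with $M=1$.

\subsection{Main Lemmas and Proof Outline}

Theorem~\ref{th:margin} rests on the following inequality.

\begin{lemma}[Facet inequality]\label{lem:facet}
Let $\nu=e^{-V}dx$ be a probability measure with covariance $\Sigma_\nu$, where $V$ is smooth and $\nabla^2V$ lies between two positive multiples of $I$. Suppose that $V=V_0+\sum_{l=1}^mV_l$, where $V_0$ is convex and $V_l(x)=\varphi_l(a_l\tp x)$, with $\varphi_l$ smooth, $\varphi_l''>0$ and $\varphi_l',\varphi_l''$ bounded. Then for every $\theta\in\R^n$,
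\[
\sum_{l=1}^m\frac{\big(\theta\tp\Sigma_\nu\,\E\nabla V_l-\Cov(V_l,\theta\tp x)\big)^2}{\E[(x-\E x)\tp\nabla V_l]}\le\theta\tp\Sigma_\nu\theta .
\]
\end{lemma}

Formally, when the $V_l$ become hard walls this reads $\sum_i\rho_ia_ia_i\tp/\bar s_i\preceq\Sigma^{-1}$, where $\rho_i$ is the density of $s_i$ at zero. Products of exponential laws give equality. This suggests the choice $u_i=1/(m\rho_i)$, which is essentially the margin we construct.

The remaining lemmas prove Theorem~\ref{th:mix}. In all of them $L\ge\max\{2,\log(mn)\}$.

\begin{lemma}[Weighted Poincar\'e inequality]\label{lem:poincare}
Let $\nu$ be a logconcave probability density on $\R^n$. Let $\ell_1,\dots,\ell_m$ be affine functions with gradients $a_i$ and means $\bar\ell_i>0$, such that $\ell_i\ge e^{-L}\bar\ell_i$ on the support of $\nu$. Let $Q\succ0$ and $c_i\ge0$ satisfy
\[
Q+\sum_ic_i\frac{a_ia_i\tp}{\bar\ell_i}\preceq\Lambda'\Sigma_\nu^{-1},\qquad\text{and put}\qquad G(x)=Q+\sum_ic_i\frac{a_ia_i\tp}{\ell_i(x)} .
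\]
Then every bounded Lipschitz function $g$ satisfies
\[
\Var_\nu g\le CL^3\Lambda'\,\E_\nu\|\nabla g\|_{G^{-1}}^2+Ce^{-L}\|g\|_\infty^2 .
\]
\end{lemma}

To state the acceptance bounds, put $z_i=1+s_i/u_i$ and $\hat a_i=a_i/u_i=\nabla z_i$, so that \eqref{eq:G} becomes $G=n\beta I+\sum_i\hat a_i\hat a_i\tp/z_i$. Define
\[
\sigma_i=\frac{\hat a_i\tp G^{-1}\hat a_i}{z_i}\in[0,1],\qquad
\cQ=\sum_i\frac{\sigma_i^2}{z_i}+\|\nabla f\|_{G^{-1}}^2,\qquad
\Omega=\{z\ge1/2\}=\{s\ge-u/2\}.
\]

\begin{lemma}[Typical points]\label{lem:typical}
There is a universal constant $C_1$ such that, if $u$ satisfies {\rm(M1)}, then
\[
\int_{\Omega\cap\{\cQ\ge C_1L^4\}}e^{-f}\,dx\le Ce^{-L}Z(0).
\]
\end{lemma}

\begin{lemma}[Acceptance]\label{lem:accept}
Let $r^2\le c_0L^{-7}$, and let $x\in\Omega$ satisfy $\cQ(x)\le C_1L^4$. Assume either that $R\le2L$, or that $R=\infty$ and $s(x)\ge u$. Then, with probability at least $1-Cme^{-L}$ over $y\sim p_x$, the acceptance probability is at least $e^{-1}$.
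\end{lemma}

The metric $G$ is not a barrier for $K$, and it does not meet the hypotheses of \cite[Theorem~1]{JC24}. Lemma~\ref{lem:typical} takes the place of pointwise self-concordance. Its proof pushes the set where $\cQ$ is large along a flow that expands mass quickly and stays inside $K_u$. By \eqref{eq:scale} there is little room in $K_u$, so that set must be small.

\section{Isoperimetry for the Entropic Metric}\label{sec:iso}

This section proves Lemma~\ref{lem:poincare}. We call $e^{-V}$ \emph{$t$-strongly logconcave} if $V-t|x|^2/2$ is convex.

\subsection{Strongly Logconcave Distributions}

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $\nu=e^{-V}dx$ be $t$-strongly logconcave, with $V$ smooth on $\R^n$. Let $\ell$ be affine with mean $\bar\ell$. Let $d>0$, and let $\omega:\R\to\R_+$ vanish on $(\bar\ell-d,\infty)$. Then every $w\in C_c^1(\R^n)$ satisfies
\[
\E[\omega(\ell)w^2]\le\frac{C\|\omega\|_{L^1(\R)}}{d}\,\E\Big[w^2+\frac{|\nabla w|^2}{t}\Big].
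\]
\end{lemma}

\begin{proof}
Apply the needle decomposition \cite[Theorem~1.2]{Kla17} to the mean-zero function $\ell-\bar\ell$. It writes $\nu$ as a mixture of point masses and of $t$-strongly logconcave measures on line segments (possibly unbounded), each of which gives $\ell$ the mean $\bar\ell$. It suffices to prove the inequality for each component. If $\ell$ is constant on the component, the left side is zero.

Otherwise let $e$ be its unit direction, and parametrize it by the value of $\ell$. Its density $p=e^{-W}$ is $t'$-strongly logconcave with $t'=t/(e\tp\nabla\ell)^2$, and $(w')^2/t'\le|\nabla w|^2/t$.

For $y<\bar\ell$ in the interior of the support we have $W'(y)\le1/(\bar\ell-y)$. Indeed, if $W'(y)>0$, then $\E(\ell-y)_+\le1/W'(y)$ by comparison with an exponential law, while $\E(\ell-y)_+\ge\bar\ell-y$.

Fix $y_0\le\bar\ell-d$ in the interior of the support, and let $J=[y_0,y_0+d/2]$. The bound at $\bar\ell-d/4$ and strong convexity give $W'\le4/d-t'd/4$ on $J$. Hence
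\[
p(y)\ge e^{-2}p(y_0)\,e^{t'd(y-y_0)/4}\quad(y\in J),\qquad\int_J\frac{p(y_0)}{p(y)}\,dy\le\frac{4e^2}{t'd}.
\]
By Cauchy--Schwarz, every $y\in J$ satisfies
\[
p(y_0)w(y_0)^2\le2e^2p(y)w(y)^2+\frac{8e^2}{t'd}\int(w')^2p .
\]
Average over $y\in J$, multiply by $\omega(y_0)$, and integrate over $y_0$.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $\nu$ be $t$-strongly logconcave. Let $\ell_i$ be affine with gradient $a_i$, and let $\omega_i\ge0$ be bounded, integrable and zero on $(\E_\nu\ell_i-d_i,\infty)$. Let $B_0\succ0$ satisfy
\[
B_0+\sum_i\frac{\|\omega_i\|_{L^1}}{d_i}a_ia_i\tp\preceq\Lambda''I,\qquad\text{and put}\qquad B(x)=B_0+\sum_i\omega_i(\ell_i(x))\,a_ia_i\tp .
\]
Then $\Var_\nu g\le C\Lambda''t^{-1}\E_\nu\|\nabla g\|_{B^{-1}}^2$ for every bounded Lipschitz $g$.
\end{lemma}

\begin{proof}
First let $\nu=e^{-V}dx$ with $V$ smooth on $\R^n$, and let $\cL=\Delta-\nabla V\cdot\nabla$. For $\chi\in C_c^\infty$, Bochner's formula gives
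\[
\E(\cL\chi)^2\ge\E\|\nabla^2\chi\|_F^2+t\,\E|\nabla\chi|^2 .
\]
Apply Lemma~\ref{lem:trace} to $w=a_i\tp\nabla\chi$, whose gradient is $\nabla^2\chi\,a_i$, and sum over $i$. This yields
\[
\E\|\nabla\chi\|_B^2\le C\Lambda''\,\E\big[|\nabla\chi|^2+t^{-1}\|\nabla^2\chi\|_F^2\big]\le C\Lambda''t^{-1}\E(\cL\chi)^2 .
\]
Therefore
\[
(\E[g\cL\chi])^2=(\E[\nabla g\tp\nabla\chi])^2\le C\Lambda''t^{-1}\,\E\|\nabla g\|_{B^{-1}}^2\;\E(\cL\chi)^2 .
\]
The functions $\cL\chi$ are dense in the mean-zero subspace of $L^2(\nu)$ \cite{CFM04}, and the claim follows.

In general, replace $V-t|x|^2/2$ by mollified Moreau envelopes. The resulting measures converge to $\nu$ in total variation, and their means converge. The smooth case applies to them with $d_i/2$ in place of $d_i$. Both sides pass to the limit because $g$ and $\|\nabla g\|_{B^{-1}}$ are bounded.
\end{proof}

\subsection{Extension to Weakly Logconcave Distributions}

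\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
The statement is affine invariant, so assume that $\nu$ is isotropic. Then $|a_i|\le\bar\ell_i$ by Fact~\ref{fact}.

Let $(\nu_t)$ be the stochastic localization of $\nu$ \cite{Eld13,KL24}, with covariance $A_t$. The measure $\nu_t$ is $t$-strongly logconcave, $\E\nu_t=\nu$, and
\[
d\,\E_{\nu_t}g=\Cov_{\nu_t}(g,x)\tp dW_t .
\]
Let $\vartheta$ be the first time at which $\|A_t\|_{\rm op}\ge2$. By \cite[Theorem~61]{KL24},
\[
\mathbb P(\vartheta\le t)\le e^{-1/(Ct)}\qquad\text{for }t\le1/(C\log^2n).
\]
Fix $t=c/L^2$.

Before time $\vartheta$, the quadratic variation of the martingale $\E_{\nu_s}\ell_i$ grows at rate $|A_sa_i|^2\le4\bar\ell_i^2$. Hence
\[
\mathbb P\big(\vartheta>t,\ \E_{\nu_t}\ell_i<\bar\ell_i/2\big)\le e^{-1/(32t)} .
\]
So the event $\mathcal G=\{\vartheta>t\text{ and }\E_{\nu_t}\ell_i\ge\bar\ell_i/2\text{ for all }i\}$ has probability at least $1-e^{-L}$.

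Before time $\vartheta$ we also have $|\Cov_{\nu_s}(g,x)|^2\le2\Var_{\nu_s}g$. Gr\"onwall's inequality gives $\E\Var_{\nu_{t\wedge\vartheta}}g\ge e^{-2t}\Var_\nu g$, and thus
\[
\Var_\nu g\le C\,\E[\mathbf 1_{\mathcal G}\Var_{\nu_t}g]+Ce^{-L}\|g\|_\infty^2 .
\]
On $\mathcal G$, apply Lemma~\ref{lem:strong} to $\nu_t$ with
\[
\omega_i(y)=\frac{c_i}{y}\mathbf 1\{e^{-L}\bar\ell_i\le y\le\bar\ell_i/4\},\qquad d_i=\frac{\bar\ell_i}4,\qquad B_0=Q+4\sum_ic_i\frac{a_ia_i\tp}{\bar\ell_i}.
\]
Here $\|\omega_i\|_{L^1}\le Lc_i$, so we may take $\Lambda''=CL\Lambda'$. Also $B\succeq G$ on the support. We obtain $\Var_{\nu_t}g\le CL^3\Lambda'\,\E_{\nu_t}\|\nabla g\|_{G^{-1}}^2$. Taking expectations completes the proof.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Existence of Margins}

\begin{proof}[Proof of Theorem~\ref{th:margin}]
We smooth the walls and then move them inward until each facet has measure $1/(mu_i)$.

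\emph{Smoothing.} Let $\varphi_k(y)=\log(1+e^{-ky})$ and $f_k=f*\cN(0,I/k)+|x|^2/(2k)$. Then $f_k\ge f$ and $f_k\to f$. For $v\ge0$ put
\[
Z_k(v)=\int\exp\Big(-f_k(x)-\sum_i\varphi_k(s_i(x)-v_i)\Big)dx .
\]
Since $Z$ is logconcave and positive near $0$, the quantity $Z(-t\mathbf 1)$ grows at most exponentially in $t$. So $D(x)=\exp(-f(x)-k_0\max_i(-s_i(x))_+)$ is integrable for some $k_0$. Being logconcave, $D$ has exponential moments. For $k\ge2k_0$ and $v\ge0$,
\begin{equation}\label{eq:dom}
\exp\Big(-f_k-\tfrac12\sum_i\varphi_k(s_i-v_i)\Big)\le D .
\end{equation}
Also $e^{-\varphi_k(y)/2}\le e^{\gamma y}$ for $0\le\gamma\le k/2$. Together these show that $Z_k(v)$ decays exponentially in $\|v\|_\infty$, uniformly in $k$. By dominated convergence, $Z_k(v^k)\to Z(v)$ whenever $v^k\to v$.

\emph{Choice of $u$.} It follows that $\log Z_k(v)+\frac1m\sum_i\log v_i$ has a maximizer $u^k$, and that for large $k$ these maximizers lie in a fixed compact subset of $(0,\infty)^m$. Pass to a subsequence with $u^k\to u$. Let $\nu_k$ be the probability measure proportional to the integrand of $Z_k(u^k)$. The first-order condition is
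\[
\rho_i^k:=-\E_{\nu_k}\varphi_k'(s_i-u_i^k)=\frac1{mu_i^k}.
\]
Since $\log Z_k$ is concave, $\log Z_k(0)\le\log Z_k(u^k)+\sum_i\rho_i^ku_i^k=\log Z_k(u^k)+1$. In the limit, $u$ satisfies (M1). Moreover $\nu_k$ converges, together with its moments, to $\Pi'=\Pi(\cdot\mid s\ge u)$. Let $\Sigma'$ be the covariance of $\Pi'$, and let $\bar s_i'=\E_{\Pi'}(s_i-u_i)>0$.

\emph{The operator bound.} Apply Lemma~\ref{lem:facet} to $\nu_k$ with $V_i=\varphi_k(y_i)$, where $y_i=s_i-u_i^k$. We have
\[
\E\nabla V_i=-\rho_i^ka_i,\qquad\E[(x-\E x)\tp\nabla V_i]=\rho_i^k\,\E y_i+\E[y_i\varphi_k'(y_i)] .
\]
The functions $\varphi_ke^{-\varphi_k/2}$ and $y\varphi_k'(y)e^{-\varphi_k(y)/2}$ are uniformly bounded, and they tend to zero locally uniformly on $\{y\ne0\}$. By \eqref{eq:dom}, both $\Cov(V_i,\theta\tp x)$ and $\E[y_i\varphi_k'(y_i)]$ tend to zero. The lemma therefore gives
\[
\sum_i\frac{(a_i\tp\Sigma'\theta)^2}{mu_i\bar s_i'}\le\theta\tp\Sigma'\theta\quad\text{for all }\theta,\qquad\text{that is,}\qquad\sum_i\frac{a_ia_i\tp}{u_i\bar s_i'}\preceq m(\Sigma')^{-1}.
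\]
Since $\Pi'\le e\Pi$, Fact~\ref{fact} gives $\bar s_i'\le e\bar s_i$ and $\Sigma'\succeq c\Sigma$. So (M2) holds with $\Lambda=Cm$.

\emph{Condition {\rm(M3)}.} Let $\delta=1/(2n)$. The map $x\mapsto(1-\delta)x+\delta\bar x$ sends $K$ into $\{s\ge\delta\bar s\}$. By convexity of $f$ and Jensen's inequality,
\[
Z(\delta\bar s)\ge(1-\delta)^nZ(0)\,\E_\Pi e^{\delta(f(x)-f(\bar x))}\ge(1-\delta)^nZ(0)\ge Z(0)/2 .
\]
The vector $(u+\delta\bar s)/2$ thus satisfies (M1) by logconcavity of $Z$, (M2) with $\Lambda=Cm$, and (M3) with $\Lambda=4n$.
\end{proof}

\subsection{Mixing Times}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
We treat both cases together.

\emph{Step 1: a convex set carrying most of the mass.} In case (a), let $\Omega_0=\Omega$ and $R=2L$. On $K_u$ we have $e^{-Rd_u}=e^{-R}+\int_0^1Re^{-Rt}\mathbf 1\{d_u\le t\}\,dt$. By \eqref{eq:scale}, the normalizing constant of $\pi_R$ is at most $\frac R{R-1}Z(0)$. Hence
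\[
\Pi_R(K)\ge1-1/R,\qquad\Pi_R(\Omega_0^c)\le e^{-R/2}Z(-u)/Z(0)\le e^{1-L}=:\eta_0 .
\]
In case (b), rename $\eta u$ as $u$ and $\Lambda/\eta$ as $\Lambda$, and let $\Omega_0=\{s\ge u\}$. By \eqref{eq:scale}, $\Pi(\Omega_0^c)\le\eta=:\eta_0$.

In both cases $\nu=\Pi_R(\cdot\mid\Omega_0)$ is logconcave and supported in $\Omega$. It satisfies $\nu\le2\Pi_R$, and its density is at most $2e^{-f}/Z(0)$.

\emph{Step 2: the Poincar\'e inequality for $\nu$.} Let $\ell_i=s_i+u_i$, so that $\ell_i\ge u_i/2$ on $\Omega_0$. We have $\Pi\le2\nu$ in case (a) and $\nu\le2\Pi$ in case (b). In either case Fact~\ref{fact} gives
\[
\Sigma_\nu\preceq C\Sigma,\qquad c(\bar s_i+u_i)\le\E_\nu\ell_i\le C(\bar s_i+u_i).
\]
By (M3), $\ell_i\ge e^{-L}\E_\nu\ell_i$ on $\Omega_0$. By (M2) and $n\beta I\preceq\kappa n\Sigma^{-1}$, Lemma~\ref{lem:poincare} applies to the metric \eqref{eq:G} with $Q=n\beta I$, $c_i=1/u_i$ and $\Lambda'=C(\Lambda+\kappa n)$.

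\emph{Step 3: passing to the chain.} Let $P$ be the lazy kernel and $\cE$ its Dirichlet form with respect to $\Pi_R$. Let $g$ be measurable with $0\le g\le b$, extended by zero outside the state space. Define
\[
\tilde g(x)=\int g(y)p_x(y)\,dy,\qquad\mathsf e(x)=\int(g(y)-g(x))^2p_x(y)\,dy .
\]
Then $(\tilde g-g)^2\le\mathsf e$. For $x\in\Omega$, the Fisher information of the family $p_x$ in a direction $w$ is
\[
\frac{\|w\|_G^2}{r^2}+\frac12\big\|G^{-1/2}\,DG[w]\,G^{-1/2}\big\|_F^2
\le\frac{\|w\|_G^2}{r^2}+\frac12\sum_i\frac{(\hat a_i\tp w)^2}{z_i^2}\le\frac{2\|w\|_G^2}{r^2},
\]
where we used the last inequality of \eqref{eq:lev} below and $z_i\ge1/2$. By Cauchy--Schwarz, $\|\nabla\tilde g\|_{G^{-1}}^2\le2\mathsf e/r^2$ on $\Omega$. Since $G$ is bounded on $\Omega$, the function $\tilde g$ is Lipschitz there and has a bounded Lipschitz extension.

Lemmas~\ref{lem:typical} and~\ref{lem:accept} show that, for $x\sim\nu$ and $y\sim p_x$, the acceptance probability is at least $e^{-1}$ outside an event of probability $Cme^{-L}$. So
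\[
\E_\nu\mathsf e\le C\cE(g)+Cme^{-L}b^2 .
\]
Now $\Var_{\Pi_R}g\le\Var_\nu g+\eta_0b^2$ and $\Var_\nu g\le2\Var_\nu\tilde g+2\E_\nu\mathsf e$. With Step 2 this yields
\begin{equation}\label{eq:weak}
\Var_{\Pi_R}g\le T_0\,\cE(g)+(\eta_0+T_0me^{-L})\,b^2,\qquad T_0=C(\Lambda+\kappa n)L^{10}.
\end{equation}

\emph{Step 4: convergence.} The density $g_t=d\mu_t/d\Pi_R=P^tg_0$ takes values in $[0,b]$, with $b=2M$ in case (a) and $b=M$ in case (b). Since $P$ is reversible and lazy, $\Var g_{t+1}\le\Var g_t-\cE(g_t)$. By \eqref{eq:weak},
\[
\Var_{\Pi_R}g_T\le b\,e^{-T/T_0}+(\eta_0+T_0me^{-L})\,b^2 .
\]
Take $T\ge T_0L$ and $C_0$ large. The right side is then at most $\epsilon^2/16$ in case (a), and at most $\epsilon^2$ in case (b). Since $\|\mu_T-\Pi_R\|_{TV}\le\frac12(\Var_{\Pi_R}g_T)^{1/2}$, case (b) follows. In case (a), $\|\mu_T-\Pi_R\|_{TV}\le\epsilon/8$ and $\Pi_R(K)\ge3/4$. Conditioning both measures on $K$ gives the claim.
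\end{proof}

\section{Discussions}\label{sec:disc}

The natural goal is a Dikin walk that mixes in $\Ot(\kappa n)$ steps on every polytope. We reach this rate only for $m=O(\kappa n)$, and for linear potentials with $m\gg n^2$ the bounds of \cite{CK26,Lu26} remain better. In our argument the factor $m$ enters only through Theorem~\ref{th:margin}. Removing it seems to require weights that vary with the position, together with a Poincar\'e inequality for them, which we have not proved.

We also do not know whether the factor $M^2/\epsilon^2$ in Theorem~\ref{th:mix}(b) can be made polylogarithmic by adding a barrier term to $G$. Finally, our results assume a warm start and a one-time computation of the margin. It would be useful to obtain both along a cooling schedule at a total cost of $\Ot(m+\kappa n)$ steps.

\appendix

\section{Bounding the Acceptance Rate}\label{app:accept}

Let $q_1,\dots,q_m$ be vectors with $\sum_iq_iq_i\tp\preceq I$, and let $k_1,\dots,k_m$ be real. Then
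\begin{equation}\label{eq:lev}
\begin{gathered}
\Big|\sum_ik_i|q_i|^2q_i\Big|^2\le\sum_ik_i^2|q_i|^4,\qquad
\sum_{i,j}k_ik_j(q_i\tp q_j)^3\le\sum_ik_i^2|q_i|^4,\\
\Big\|\sum_ik_iq_iq_i\tp\Big\|_F^2\le\sum_ik_i^2|q_i|^2 .
\end{gathered}
\end{equation}
The first holds because the matrix with columns $q_i$ has norm at most one. The other two follow from $|q_i\tp q_j|\le|q_i||q_j|$, the inequality $2xy\le x^2+y^2$, and $\sum_j(q_i\tp q_j)^2\le|q_i|^2$.

\subsection{Proof of Lemma~\ref{lem:typical}}

\emph{An auxiliary metric.} Let $g(z)=z+z^{1-1/L}$. For $z\ge1/4$ we have $z\le g(z)\le3z$, $1\le g'(z)\le3$ and $g''(z)<0$. For $1/4\le z\le m$ we also have $-g''(z)\ge1/(2eLz)$, since $m\le e^L$. Write $g_i=g(z_i)$, and likewise $g_i',g_i''$. On $\{z\ge1/4\}$ define
\[
\widetilde G=n\beta I+\sum_i\frac{\hat a_i\hat a_i\tp}{g_i},\qquad\Gamma=\widetilde G^{-1},\qquad F=\log\det\widetilde G,\qquad v=\Gamma(\nabla F-\nabla f).
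\]
Then $G/3\preceq\widetilde G\preceq G$. Put $q_i=\Gamma^{1/2}\hat a_i/\sqrt{g_i}$ and $k_i=g_i'/\sqrt{g_i}$. Then $\sum_iq_iq_i\tp\preceq I$, $\sigma_i/3\le|q_i|^2\le3\sigma_i$ and $k_i^2\le9/z_i$. Differentiating $F$ gives
\[
\Gamma^{1/2}\nabla F=-\sum_ik_i|q_i|^2q_i,\qquad
\Tr(\Gamma\nabla^2F)=\sum_i|q_i|^4(2k_i^2-g_i'')-\sum_{i,j}k_ik_j(q_i\tp q_j)^3 .
\]
Since $\widetilde G$ is a Hessian, $\dv\Gamma=-\Gamma\nabla F$. Using \eqref{eq:lev} and $\Tr(\Gamma\nabla^2f)\le1$, we get
\begin{align*}
\dv v-v\tp\nabla f&=\Tr(\Gamma\nabla^2F)-\|\nabla F\|_\Gamma^2+\|\nabla f\|_\Gamma^2-\Tr(\Gamma\nabla^2f)\\
&\ge\sum_i|q_i|^4(-g_i'')+\|\nabla f\|_\Gamma^2-1\ \ge\ \frac cL\cQ-2 .
\end{align*}
In the last step, the indices with $z_i>m$ contribute at most $1$ to $\cQ$. By \eqref{eq:lev} we also have $\|v\|_G^2\le C\cQ$.

\emph{Stability.} Let $x\in\Omega$ with $\cQ(x)\ge1$, and let $\|y-x\|_{G(x)}\le1/100$. Since $\sigma_i\le1$ and $z_i(x)\ge1/2$,
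\[
|z_i(y)-z_i(x)|\le\sqrt{z_i(x)}/100\le z_i(x)/50 .
\]
So $z(y)\ge1/4$, and $G(y)$ is within a factor $1.03$ of $G(x)$. Also $\|\nabla f(y)-\nabla f(x)\|_{G(x)^{-1}}\le1/100$, because $\nabla^2f\preceq\beta I\preceq G$. It follows that $\cQ(x)/2\le\cQ(y)\le2\cQ(x)$.

\emph{The flow.} For $\Theta\ge1$ let $B_\Theta=\{x\in\Omega:\Theta\le\cQ(x)<2\Theta\}$. Started at $x\in B_\Theta$, the flow $\Phi_t$ of the $C^1$ field $v$ stays in the above ellipsoid around $x$ up to time $t=c/\sqrt\Theta$. In particular it stays in $K_u$. Liouville's formula and \eqref{eq:scale} give
\[
e^{c\sqrt\Theta/L-2}\int_{B_\Theta}e^{-f}\le\int_{\Phi_t(B_\Theta)}e^{-f}\le Z(-u)\le eZ(0).
\]
Summing over $\Theta=2^jC_1L^4$ for $j\ge0$, with $C_1$ large, proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:accept}}

Unless marked otherwise, all quantities are evaluated at $x$. Write $y=x+rG^{-1/2}\zeta$ with $\zeta\sim\cN(0,I)$. Put $q_i=G^{-1/2}\hat a_i/\sqrt{z_i}$ and $k_i=z_i^{-1/2}$. Then $|q_i|^2=\sigma_i$, and
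\[
z_i(y)=z_i(1+\varepsilon_i),\qquad\varepsilon_i=rk_i\,q_i\tp\zeta .
\]
Outside an event of probability $Cme^{-L}$, we have $|q_i\tp\zeta|\le\sqrt{2L\sigma_i}$ for all $i$, and $|\zeta|^2\le CLn$. Then $|\varepsilon_i|\le2r\sqrt L\le1/4$.

\emph{Feasibility and the penalty.} It follows that $y\in K_u$, and that $z_i(y)\ge3/2$ whenever $z_i\ge2$. In particular $y\in K$ if $s(x)\ge u$. Since $d_u=\max_i(1-z_i)_+$, only indices with $z_i<2$ affect the penalty. For $R\le2L$ this gives $R|d_u(y)-d_u(x)|\le4rL^{3/2}$.

\emph{The remaining terms.} The rest of the logarithm of the Metropolis ratio is
\[
f(x)-f(y)+\frac12\log\frac{\det G(y)}{\det G(x)}-\frac1{2r^2}(y-x)\tp(G(y)-G(x))(y-x).
\]
By the Cauchy--Binet formula, $\det G$ is a nonnegative combination of products of the functions $1/z_i$, so $\log\det G$ is convex. Therefore
\begin{align*}
f(y)-f(x)&\le r\,\nabla f\tp G^{-1/2}\zeta+r^2|\zeta|^2/(2n),\\
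\log\frac{\det G(y)}{\det G(x)}&\ge-r\sum_ik_i\sigma_i\,q_i\tp\zeta,\\
\frac1{r^2}(y-x)\tp(G(y)-G(x))(y-x)&=\sum_i(q_i\tp\zeta)^2\Big(-\varepsilon_i+\frac{\varepsilon_i^2}{1+\varepsilon_i}\Big)\\
&\le-r\sum_ik_i(q_i\tp\zeta)^3+8r^2L^2\cQ .
\end{align*}
By \eqref{eq:lev}, the two linear forms in $\zeta$ have variance at most $r^2\cQ$. The cubic form has variance
\[
r^2\Big(6\sum_{i,j}k_ik_j(q_i\tp q_j)^3+9\Big|\sum_ik_i\sigma_iq_i\Big|^2\Big)\le15r^2\cQ .
\]
By Gaussian hypercontractivity \cite[Theorem~6.7]{Jan97}, all three are at most $CrL^{3/2}\sqrt\cQ$ in absolute value outside an event of probability $Ce^{-L}$. Since $\cQ\le C_1L^4$ and $r^2\le c_0L^{-7}$, the logarithm of the ratio is at least $-1$ when $c_0$ is small.\qed

\section{The Facet Inequality}\label{app:facet}

We prove Lemma~\ref{lem:facet}. By translation, assume $\E x=0$. Repeated coordinate indices are summed, and subscripts on $\chi$ and $\psi$ denote partial derivatives.

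\subsection{Moment Coordinates}

There is a convex function $\phi$ such that $\nabla\phi$ pushes $e^{-\phi}$ forward to $\nu$ \cite{CK15}. Since $V$ is uniformly convex, $\nabla^2\phi$ is bounded \cite{Kla14}, \cite[Corollary~2.4]{Fat19}. Both densities are then positive on $\R^n$, and regularity theory for the Monge--Amp\`ere equation \cite{CF19} shows that $\nabla\phi$ is a smooth diffeomorphism of $\R^n$.

Let $\psi=\phi^*$ and $\tau=(\nabla^2\psi)^{-1}$. The matrix $\tau$ is smooth, positive definite and bounded. The tensor
\[
N^{ijk}=\tau^{kp}\partial_p\tau^{ij}=-\tau^{ip}\tau^{jq}\tau^{kl}\psi_{pql}
\]
is totally symmetric. For a vector field $v$ put $\delta v=v\tp\nabla V-\dv v$, so that $\E[g\,\delta v]=\E[v\tp\nabla g]$. Differentiating the equation $\log\det\nabla^2\psi=-V+x\tp\nabla\psi-\psi$ gives $\delta(\tau^{i\,\cdot})=x^i$. Define
\[
\cA\chi=\delta(\tau\nabla\chi)=x^i\chi_i-\tau^{ij}\chi_{ij}.
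\]
Apply $\tau^{jk}\partial_k$ to $\delta(\tau^{i\,\cdot})=x^i$. Using $\partial_k\delta v=\delta(\partial_kv)+(\nabla^2V\,v)_k$ and the symmetry of $N$, we get
\begin{equation}\label{eq:tau}
(\tau\nabla^2V\tau)^{ij}=\tau^{ij}-\cA\tau^{ij}-\partial_l\tau^{jk}\,\partial_k\tau^{il}.
\end{equation}

\subsection{The Tensor Estimate}

For $\chi\in C_c^\infty$ let
\[
S=\nabla^2\chi,\qquad U=\tau S\tau,\qquad F=(\cA-1)\chi,\qquad w=\tau\nabla F .
\]
The estimate of \cite{OAI26,LSX26} is
\begin{equation}\label{eq:tensor}
\E\Tr(\nabla^2V\,U\tau^{-1}U)\le\E\Tr((\nabla w)^2).
\end{equation}
We include a proof, to make clear that it uses no symmetry of $V$. Expanding both sides shows that
\begin{equation}\label{eq:wU}
w^i=\tau^{ip}\chi_{pq}x^q-N^{ipq}\chi_{pq}-\tau^{ip}\tau^{jk}\chi_{pjk}=\delta(U^{i\,\cdot}).
\end{equation}
Also $\nabla w=\tau B$, where $B=\nabla^2F-\nabla^3\psi[w]$ is symmetric. Below, norms and inner products of tensors with lower indices are contracted with $\tau$. Thus $\Tr((\nabla w)^2)=\|B\|^2$. Put $D=\nabla^3\chi$ and $X=N^{ipk}\chi_{pq}\tau^{qj}\chi_{ijk}$.

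Integrating by parts twice, the second time with \eqref{eq:wU}, gives
\[
\E\langle B,S\rangle=\E[\partial_jw^i\,\tau^{jp}\chi_{pi}]=\E[w^i\cA\chi_i]=\E[U^{ij}\partial_j\cA\chi_i].
\]
Here $\partial_j\cA\chi_i=\chi_{ij}+\cA\chi_{ij}-\partial_j\tau^{pq}\chi_{ipq}$. After contraction with $U^{ij}$, the three terms contribute $\E\|S\|^2$, $\E[\|D\|^2+2X]$ and $-\E X$, the second by one more integration by parts. So
\begin{equation}\label{eq:one}
\E\langle B,S\rangle=\E\big[\|S\|^2+\|D\|^2+X\big].
\end{equation}

Next, contract \eqref{eq:tau} with $(S\tau S)_{ij}$ and integrate the term $\cA\tau^{ij}$ by parts. The resulting integrand is invariant under linear changes of coordinates. At each point we may therefore evaluate it in coordinates where $\tau=I$ and $S$ is diagonal, with entries $\lambda_i$. This gives
\begin{equation}\label{eq:two}
\E\Tr(\nabla^2V\,U\tau^{-1}U)=\E\Big[\|S\|^2-2X-\sum_{i,j,k}(N^{ijk})^2(\lambda_i^2+\lambda_i\lambda_j)\Big].
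\end{equation}
In these coordinates let $Y_{ijk}=N^{ijk}(\lambda_i+\lambda_j+\lambda_k)/3$, with no summation. Then $X=\langle Y,D\rangle$. Symmetrizing in $i,j,k$, the sum in \eqref{eq:two} equals
\[
2\|Y\|^2+\frac19\sum_{i,j,k}(N^{ijk})^2\big(\lambda_i^2+\lambda_j^2+\lambda_k^2-\lambda_i\lambda_j-\lambda_j\lambda_k-\lambda_k\lambda_i\big)\ge2\|Y\|^2 .
\]
Subtracting twice \eqref{eq:one} from \eqref{eq:two}, we obtain
\[
\E\Tr(\nabla^2V\,U\tau^{-1}U)\le\E\big[2\langle B,S\rangle-\|S\|^2-2\|Y+D\|^2\big]\le\E\|B\|^2,
\]
which is \eqref{eq:tensor}.

\subsection{Proof of Lemma~\ref{lem:facet}}

Let $h_l=\E[x\tp\nabla V_l]$. Since $\delta(\tau^{i\,\cdot})=x^i$, we have $h_l=\E[\varphi_l''\,a_l\tp\tau a_l]>0$. By \eqref{eq:wU},
\[
\E[V_l\,\delta w]=\E[w\tp\nabla V_l]=\E[\varphi_l''\,a_l\tp Ua_l].
\]
Now $(a\tp Ua)^2\le(a\tp\tau a)(a\tp U\tau^{-1}Ua)$ and $\sum_l\varphi_l''a_la_l\tp\preceq\nabla^2V$. Cauchy--Schwarz and \eqref{eq:tensor} give
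\[
\sum_l\frac{(\E[V_l\,\delta w])^2}{h_l}\le\E\Tr((\nabla w)^2).
\]
For a constant vector $\zeta$, Bochner's identity applied to the field $v=w-\zeta$ reads
\[
\E(\delta v)^2=\E\Tr((\nabla w)^2)+\E[v\tp\nabla^2V\,v].
\]
Since $\delta w=\cA(\cA-1)\chi$, it follows that
\begin{equation}\label{eq:g}
\sum_l\frac{(\E[V_l\,g])^2}{h_l}\le\E(g-\zeta\tp\nabla V)^2
\end{equation}
for every $g$ in the $L^2(\nu)$-closure of $\cA(\cA-1)C_c^\infty$.

This closure contains every function orthogonal to the affine functions. Indeed, the metric $\tau^{-1}$ is complete because $\tau$ is bounded. By Chernoff's theorem \cite{Che73}, all powers of $\cA$ are essentially self-adjoint on $C_c^\infty$, so $C_c^\infty$ is a core for $\cA(\cA-1)$. By \eqref{eq:wU}, $\E[\chi\,\cA(\cA-1)\chi]=\E\|S\|^2$ for $\chi\in C_c^\infty$. Approximating an element of the kernel of $\cA(\cA-1)$ in the graph norm shows that its distributional Hessian vanishes. So the kernel contains only affine functions.

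Finally take $\zeta=\Sigma_\nu\theta$ and $g=\zeta\tp\nabla V-\theta\tp x$. Then $\E g=0$ and $\E[gx]=\zeta-\Sigma_\nu\theta=0$, so \eqref{eq:g} applies. Its right side is $\theta\tp\Sigma_\nu\theta$, and $\E[V_lg]=\zeta\tp\E\nabla V_l-\Cov(V_l,\theta\tp x)$. This proves the lemma.\qed

\section{Computing a Margin from a Warm Start}

\begin{proof}[Proof of Proposition~\ref{prop:sdp}]
With probability at least $0.9$, both of the following hold.
\begin{enumerate}
\item[(i)] For every slab, every half-space and every set $\{s\ge v\}$, the empirical frequency is within $1/12$ of the $\mu_0$-probability. This holds because these sets form a class of VC dimension $O(m+n)$.
\item[(ii)] $\frac1N\sum_j(X_j-\bar x)(X_j-\bar x)\tp\preceq CM\Sigma$. By rejection sampling, the $X_j$ can be realized with probability $0.99$ as a subset of $\lceil CMN\rceil$ independent samples from $\Pi$. The empirical second moment matrix of those samples about $\bar x$ is at most $C\Sigma$ with probability $0.99$ \cite{ALPT10}.
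\end{enumerate}
Fact~\ref{fact} and (i) give $\hat\Sigma\succeq cM^{-2}\Sigma$ and $\hat s_i\ge c\bar s_i/M$. Fact~\ref{fact} and (ii) give $\hat\Sigma\preceq CM\Sigma$ and $\hat s_i\le CM\bar s_i$.

Let $u^*$ be the margin from Theorem~\ref{th:margin}. By \eqref{eq:scale} and warmness, $\mu_0(s\ge u^*/(4M))\ge3/4$. By (i), the vector $y_i=4M/u_i^*$ satisfies the last constraint of \eqref{eq:sdp}. So the optimal value is at most $CM^C(m+n)$. For a nearly optimal $y$, the first two constraints then give (M2) and (M3).

The last constraint forces $y_i>0$ for all $i$, and it implies that at least a third of the samples satisfy $s_i\ge1/(4y_i)$ for all $i$. By (i) and warmness, this set has $\Pi$-measure at least $1/(4M)$. Logconcavity of $Z$ now gives (M1) for $u_i=1/(4y_i\log(4M))$.
\end{proof}

\end{document}
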